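\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,lmodern,microtype}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\CE}{CE}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

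\begin{document}
\title[A first-order proof of convergence to equilibrium]{A first-order proof of
convergence to equilibrium for discrete mean-field dynamics with positive entropic
curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erbar, Fathi and Schlichting showed that a mean-field equation on a finite set with
positive entropic curvature has a unique equilibrium, satisfies modified logarithmic
Sobolev and entropy-transport inequalities, and relaxes exponentially fast. We give a
short proof of their theorem, with the same constants, that starts from the
definitions. It rests on two elementary first-order estimates for the free energy.
It uses no Hessian, no evolution variational inequality, no theory of gradient flows
in metric spaces and no prior information on trajectories. The rates need only be
continuous.
\end{abstract}
\maketitle

\section{Introduction}

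This note concerns the trend to equilibrium for mean-field limits of particle systems
with finitely many states. For McKean--Vlasov equations in Euclidean space, Carrillo,
McCann and Villani \cite{CMV03} derived rates of convergence from uniform convexity of
the free energy along optimal transport paths. Erbar, Fathi and Schlichting
\cite{EFS20} found a discrete counterpart of this result, in which the Wasserstein
distance is replaced by the distance $\cW$ of \cite{EFLS16}. Their proof goes through
second-order calculus for $\cW$, which is delicate because the underlying Riemannian
metric degenerates at the boundary of the simplex. Our purpose is to show that
first-order calculus in Euclidean coordinates is enough.

\subsection{Setup and main results}

Let $\cX$ be a finite set and $\cP(\cX)$ the simplex of probability vectors on it. The
equation under study is
\begin{equation}\label{e:master}
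  \dot\mu_t=\mu_tQ(\mu_t)\;,
\end{equation}
where each $Q(\mu)$ is an irreducible rate matrix, reversible for the Gibbs measure
$\pi_x(\mu)\propto\exp(-\partial_{\mu_x}U(\mu))$ of an energy $U$. The free energy is
\[
  \cF(\mu)=\sum_{x\in\cX}\mu_x\log\mu_x+U(\mu)\;.
\]
Section~\ref{s:setup} gives the precise hypotheses (Assumption~\ref{ass}) and defines
the distance $\cW$ and the Fisher information $\cI$. A \emph{geodesic} is a curve
$(\gamma_t)_{t\in[0,1]}$ in $\cP(\cX)$ with
$\cW(\gamma_s,\gamma_t)=|t-s|\,\cW(\gamma_0,\gamma_1)$ for all $s,t$.

\begin{definition}[Entropic curvature bound, \cite{EFS20}]
For $\kappa\in\R$, the notation $\Ric(\cX,Q,\pi)\geq\kappa$ means that every geodesic
satisfies
\begin{equation}\label{e:convex}
  \cF(\gamma_t)\leq(1-t)\cF(\gamma_0)+t\cF(\gamma_1)
  -\frac\kappa2t(1-t)\cW(\gamma_0,\gamma_1)^2\;,\qquad t\in[0,1]\;.
\end{equation}
\end{definition}

The result we prove is \cite[Thm.~1.2]{EFS20}, under weaker regularity assumptions.

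\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, and let $\Ric(\cX,Q,\pi)\geq\lambda>0$. Put
$\cF_*=\cF-\min\cF$.
\begin{itemize}
\item[(i)] The free energy has exactly one minimizer $\pi^*$, and the set of
stationary points of \eqref{e:master} is $\{\pi^*\}$.
\item[(ii)] Every $\mu\in\cP(\cX)$ satisfies the modified logarithmic Sobolev
inequality
\[ \cF_*(\mu)\leq\frac1{2\lambda}\cI(\mu)\;. \]
\item[(iii)] Every solution of \eqref{e:master} satisfies
\[ \cF_*(\mu_t)\leq e^{-2\lambda t}\cF_*(\mu_0)\;,\qquad t\geq0\;. \]
\item[(iv)] Every $\mu\in\cP(\cX)$ satisfies the entropy-transport inequality
\[ \cW(\mu,\pi^*)\leq\sqrt{\frac2\lambda\cF_*(\mu)}\;. \]
\end{itemize}
\end{theorem}

The proof rests on two observations. First, \eqref{e:convex} is only needed to first
order at $t=0$, and only when $\gamma_0$ is strictly positive. There $\cF$ can be
replaced by a \emph{linear} function, whose increments are bounded directly from the
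definition of $\cW$. We therefore never have to know whether geodesics are
differentiable, solve a continuity equation, or meet the boundary.

Second, the one-sided derivative of $\cF$ in the direction $\mu Q(\mu)$ equals
$-\cI(\mu)$ at \emph{every} point of the closed simplex, both sides being $-\infty$ on
the boundary. This one identity shows that minimizers are positive and stationary, and
it turns (ii) into (iii) for all initial data. Uniqueness of the stationary point
comes last, by applying (iii) to a constant solution.

\subsection{Examples}

Positive curvature is established in \cite[Sec.~5]{EFS20} for the Curie--Weiss model
with Glauber rates, where $\lambda=2(1-\beta)$ for $0<\beta<1$, and for a class of
misanthrope processes. Those computations, and the equivalent descriptions of
curvature on which they rely, are separate results that we neither use nor reprove.
We also mention the Metropolis rates $Q_{xy}(\mu)=\min\{1,\pi_y(\mu)/\pi_x(\mu)\}$.
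They satisfy Assumption~\ref{ass} but are in general not differentiable, so it is
useful to have a proof in which $Q$ is never differentiated.

\subsection{Connection to the literature}

For linear chains, $\cW$ goes back to \cite{Maa11,Mie13,CHLZ12} and the inequalities
of Theorem~\ref{thm:main} to Erbar and Maas \cite{EM12}. The proof in \cite{EFS20}
follows the latter work. It computes the Hessian of $\cF$ from the geodesic equation,
and passes to an evolution variational inequality by the method of Daneri and Savar\'e
\cite{DS08}. This yields a version of the HWI inequality of Otto and Villani
\cite{OV00}, and hence (ii). Parts (i) and (iv) use in addition a characterization of
stationary points, an $\omega$-limit argument, and an integration along the flow.

A shorter route can be assembled from the literature, and it is the closest to ours.
Differentiating \eqref{e:convex} at an endpoint to get an HWI inequality is a
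classical idea \cite{OV00}, and we claim no novelty for this step. Its metric form is
due to Ambrosio, Gigli and Savar\'e \cite[Lem.~2.4.13, Thm.~2.4.14]{AGS08}. Erbar and
Maas also argue along a geodesic ending at equilibrium in their study of discrete
porous medium equations \cite[Sec.~4.3]{EM14}. The abstract results of \cite{AGS08}
concern the metric slope and curves of maximal slope, which still have to be related
to $\cI$ and to \eqref{e:master}. The available tools for this are the
characterization of $\cW$-absolutely continuous curves, a chain rule up to the
boundary, and the variational description of solutions
\cite[Prop.~2.11, Lem.~2.12, Prop.~2.13]{EFLS16}. Here these tools and the abstract
theory are replaced by the two short lemmas of Section~\ref{s:first}.

All of these approaches need the existence of geodesics, which occupies
\cite[Sec.~4]{EFLS16}. We obtain it from one explicit curve and the classical midpoint
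construction, for which see \cite[Sec.~2.4]{BBI01}. Mixing with the uniform measure in
order to use a Poincar\'e inequality is a device found in Gigli and Maas \cite{GM13}.
Lower bounds on $\cW$ by linear test functions appear already in \cite{EM12}.

\subsection*{Organization}
Section~\ref{s:setup} contains the definitions and Section~\ref{s:first} the two
first-order estimates. Theorem~\ref{thm:main} is deduced in Section~\ref{s:conseq}.
Section~\ref{s:geod} constructs geodesics, and can be skipped by a reader who accepts
their existence from \cite{EFLS16}.

\section{Setup}\label{s:setup}

\subsection{Notation}
Let $d=|\cX|\geq2$. We write $\ip{\cdot,\cdot}$ and $|\cdot|$ for the Euclidean inner
product and norm on $\R^\cX$, and $\cP^*(\cX)$ for the set of strictly positive
probability vectors. Continuity and differentiability refer to the Euclidean
structure. A rate matrix has non-negative off-diagonal entries and zero row sums. A
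solution of \eqref{e:master} is a $C^1$ curve $[0,\infty)\to\cP(\cX)$ satisfying the
equation.

\subsection{Gradient-flow formulation}
The following hypothesis is in force from now on.

\begin{assumption}\label{ass}
The function $U$ is $C^1$ on a neighborhood of $\cP(\cX)$ in $\R^\cX$, and
$\mu\mapsto Q(\mu)$ is a continuous map from $\cP(\cX)$ to the irreducible rate
matrices. With $\pi_x(\mu)=Z(\mu)^{-1}\exp(-\partial_{\mu_x}U(\mu))$ normalized to
have mass one,
\begin{equation}\label{e:DB}
  \pi_x(\mu)Q_{xy}(\mu)=\pi_y(\mu)Q_{yx}(\mu)\qquad\text{for all }\mu,x,y\;.
\end{equation}
\end{assumption}

This covers \cite[Assumption~2.1]{EFS20}, where $Q$ is Lipschitz and
$U(\mu)=\sum_x\mu_xK_x(\mu)$ with $K_x\in C^2$. The Fisher information of
$\mu\in\cP^*(\cX)$ is
\begin{equation}\label{e:I}
  \cI(\mu)=\frac12\sum_{x,y:\,Q_{xy}(\mu)>0}
  \bigl(\mu_xQ_{xy}(\mu)-\mu_yQ_{yx}(\mu)\bigr)
  \log\frac{\mu_xQ_{xy}(\mu)}{\mu_yQ_{yx}(\mu)}\;,
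\end{equation}
a sum of non-negative terms. For $\mu\notin\cP^*(\cX)$ one sets $\cI(\mu)=+\infty$.

The logarithmic mean $\Lambda(a,b)=\int_0^1a^{1-s}b^s\dd s$ is continuous and
symmetric on $[0,\infty)^2$, and is at least $\min\{a,b\}$. For $a,b>0$ it satisfies
$\Lambda(a,b)\log(a/b)=a-b$. For $x\neq y$ put
$\Lambda(\mu)_{xy}=\Lambda(\mu_xQ_{xy}(\mu),\mu_yQ_{yx}(\mu))$, and define
\[
  (\cK[\mu]\psi)_x=\sum_{y\neq x}\Lambda(\mu)_{xy}(\psi_x-\psi_y)\;,\qquad
  \cA(\mu,\psi)=\ip{\psi,\cK[\mu]\psi}
  =\frac12\sum_{x\neq y}\Lambda(\mu)_{xy}(\psi_x-\psi_y)^2\;.
\]
The normalization is that of \cite{EFLS16} and of the continuity equation in
\cite[Sec.~2.2]{EFS20}. The matrix $\cK[\mu]$ is symmetric, positive semidefinite and
continuous in $\mu$. By compactness we can fix $C>0$ such that
\begin{equation}\label{e:C}
  \cA(\mu,\psi)\leq C^2|\psi|^2\qquad\text{for all }\mu\in\cP(\cX),\ \psi\in\R^\cX\;.
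\end{equation}

At $\mu\in\cP^*(\cX)$ the Euclidean gradient $D\cF(\mu)$ equals $\log(\mu/\pi(\mu))$
up to an additive constant. If $Q_{xy}(\mu)>0$, then by \eqref{e:DB} the difference
$D\cF(\mu)_x-D\cF(\mu)_y$ is the logarithm appearing in \eqref{e:I}. Multiplying it by
$\Lambda(\mu)_{xy}$ gives $\mu_xQ_{xy}(\mu)-\mu_yQ_{yx}(\mu)$. Therefore
\begin{equation}\label{e:GF}
  \cK[\mu]D\cF(\mu)=-\mu Q(\mu)\;,\qquad \cA(\mu,D\cF(\mu))=\cI(\mu)\;.
\end{equation}

\subsection{The transport distance}
Let $\CE(\mu,\nu)$ be the set of pairs $(\gamma,\psi)$ in which
$\gamma\colon[0,1]\to\cP(\cX)$ is an absolutely continuous curve from $\mu$ to $\nu$,
the map $\psi\colon[0,1]\to\R^\cX$ is measurable, and
$\dot\gamma_t=\cK[\gamma_t]\psi_t$ for almost every $t$. As in \cite{EFLS16}, set
\[
  \cW(\mu,\nu)^2=\inf_{(\gamma,\psi)\in\CE(\mu,\nu)}
  \int_0^1\cA(\gamma_t,\psi_t)\dd t\;.
\]
The integral is called the \emph{action} of the pair. (Remark~\ref{rem:L1} covers the
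variant in which $\psi$ is also required to be integrable.) The next statement is part
of \cite[Prop.~2.10]{EFLS16} for Lipschitz rates. It does not involve curvature, and we
prove it in Section~\ref{s:geod}.

\begin{proposition}[Existence of geodesics]\label{prop:geod}
The function $\cW$ is a finite metric on $\cP(\cX)$, and any two points are the
endpoints of a geodesic.
\end{proposition}

\section{First variation of the free energy}\label{s:first}

We first bound the rate at which $\cF$ can decrease per unit of $\cW$-distance.

\begin{lemma}[Slope at a positive measure]\label{lem:slope}
Fix $\mu\in\cP^*(\cX)$. As $\cW(\mu,\nu)\to0$,
\[
  \cF(\mu)-\cF(\nu)\leq\bigl(\sqrt{\cI(\mu)}+o(1)\bigr)\cW(\mu,\nu)\;.
\]
\end{lemma}

\begin{proof}
Let $a>\cW(\mu,\nu)$ and take $(\gamma,\psi)\in\CE(\mu,\nu)$ with action at most
$a^2$. For $\phi\in\R^\cX$ and $t\in[0,1]$, the Cauchy--Schwarz inequality gives
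\begin{equation}\label{e:test}
  |\ip{\phi,\gamma_t-\mu}|
  =\Bigl|\int_0^t\ip{\phi,\cK[\gamma_s]\psi_s}\dd s\Bigr|
  \leq a\max_{s\in[0,1]}\sqrt{\cA(\gamma_s,\phi)}\;.
\end{equation}
Since $\phi$ is arbitrary, \eqref{e:C} yields
\begin{equation}\label{e:near}
  |\gamma_t-\mu|\leq Ca\qquad\text{for all }t\in[0,1]\;.
\end{equation}
Now take $\phi=D\cF(\mu)$, so that $\cA(\mu,\phi)=\cI(\mu)$, and let $\eps>0$. The
function $\cF$ is differentiable at $\mu$ and $\cA(\cdot,\phi)$ is continuous. Hence,
if $a$ is below a threshold depending only on $\mu$ and $\eps$, then \eqref{e:near} and
\eqref{e:test} give
\[
  \cF(\mu)-\cF(\nu)\leq\ip{\phi,\mu-\nu}+\eps a
  \leq\bigl(\sqrt{\cI(\mu)}+2\eps\bigr)a\;.
\]
It remains to let $a\downarrow\cW(\mu,\nu)$.
\end{proof}

Next we differentiate $\cF$ in the direction of the dynamics, boundary points included.

\begin{lemma}[Dissipation on the closed simplex]\label{lem:diss}
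Let $\mu,\mu_h\in\cP(\cX)$ satisfy $\mu_h=\mu+h\,\mu Q(\mu)+o(h)$ as $h\downarrow0$.
Then
\[
  \lim_{h\downarrow0}\frac{\cF(\mu_h)-\cF(\mu)}h=-\cI(\mu)\in[-\infty,0]\;.
\]
\end{lemma}

\begin{proof}
For $\mu\in\cP^*(\cX)$ this is the chain rule and \eqref{e:GF}. Suppose that $\mu$
vanishes somewhere. The function $U$ and the entropy terms with $\mu_x>0$ contribute a
finite limit. Each site with $\mu_x=0$ contributes
$h^{-1}\mu_h(x)\log\mu_h(x)\leq0$. By irreducibility, at least one such site has
$(\mu Q(\mu))_x=\sum_{y\neq x}\mu_yQ_{yx}(\mu)>0$, and its contribution tends to
$-\infty$.
\end{proof}

\section{Consequences of Ricci bounds}\label{s:conseq}

Lemma~\ref{lem:slope} gives the $\cF\cW\cI$ inequality of \cite[Thm.~4.2]{EFS20} at
once.

\begin{proposition}[$\cF\cW\cI$ inequality]
If $\Ric(\cX,Q,\pi)\geq\kappa$, then for $\mu\in\cP^*(\cX)$ and $\nu\in\cP(\cX)$,
\begin{equation}\label{e:FWI}
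  \cF(\mu)-\cF(\nu)\leq\cW(\mu,\nu)\sqrt{\cI(\mu)}-\frac\kappa2\cW(\mu,\nu)^2\;.
\end{equation}
\end{proposition}

\begin{proof}
Let $\gamma$ be a geodesic from $\mu$ to $\nu$ and put $w=\cW(\mu,\nu)$, so that
$\cW(\mu,\gamma_t)=tw$. By \eqref{e:convex} and Lemma~\ref{lem:slope}, as
$t\downarrow0$,
\[
  \cF(\mu)-\cF(\nu)+\frac\kappa2(1-t)w^2
  \leq\frac{\cF(\mu)-\cF(\gamma_t)}t
  \leq w\sqrt{\cI(\mu)}+o(1)\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi^*$ be any minimizer of the continuous function $\cF$ on the compact set
$\cP(\cX)$. For small $h>0$ the matrix $\mathrm{Id}+hQ(\pi^*)$ is stochastic, so
$\pi^*+h\,\pi^*Q(\pi^*)\in\cP(\cX)$. By minimality, Lemma~\ref{lem:diss} forces
$\cI(\pi^*)=0$. In particular $\pi^*\in\cP^*(\cX)$. Every term of \eqref{e:I} vanishes
at $\pi^*$, and hence $\pi^*Q(\pi^*)=0$.
\medskip

\textbf{(iv)} Since $\cI(\pi^*)=0$, inequality \eqref{e:FWI} for the pair
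$(\pi^*,\mu)$ reads $\frac\lambda2\cW(\mu,\pi^*)^2\leq\cF_*(\mu)$.
\medskip

\textbf{(ii)} We may assume $\mu\in\cP^*(\cX)$, as otherwise $\cI(\mu)=\infty$. With
$w=\cW(\mu,\pi^*)$, inequality \eqref{e:FWI} for the pair $(\mu,\pi^*)$ gives
\[
  \cF_*(\mu)\leq w\sqrt{\cI(\mu)}-\frac\lambda2w^2\leq\frac1{2\lambda}\cI(\mu)\;.
\]

\textbf{(iii)} By Lemma~\ref{lem:diss} and (ii), the continuous function
$t\mapsto e^{2\lambda t}\cF_*(\mu_t)$ has at every $t\geq0$ the right derivative
\[
  e^{2\lambda t}\bigl(2\lambda\cF_*(\mu_t)-\cI(\mu_t)\bigr)\in[-\infty,0]\;.
\]
It is therefore non-increasing.\footnote{If $g$ is continuous with right derivative in
$[-\infty,0]$ everywhere, and $\eps>0$, then $g(r)-\eps r$ can attain its minimum over
$[s,t]$ only at $r=t$. Letting $\eps\downarrow0$ gives $g(t)\leq g(s)$.}
\medskip

\textbf{(i)} We have seen that $\pi^*$ is stationary, and by (iv) it is the only
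minimizer. Any stationary point $\sigma$ is a constant solution. Thus (iii) gives
$\cF_*(\sigma)=0$, that is, $\sigma=\pi^*$.
\end{proof}

\section{Existence of geodesics}\label{s:geod}

It remains to prove Proposition~\ref{prop:geod}. The behavior of $\cW$ near the
boundary is controlled by a single curve.

\begin{lemma}[H\"older bound]\label{lem:holder}
There is $C'<\infty$ such that $\cW(\mu,\nu)^2\leq C'|\mu-\nu|$ for all
$\mu,\nu\in\cP(\cX)$.
\end{lemma}

\begin{proof}
Let $T=\{\psi\in\R^\cX:\sum_x\psi_x=0\}$. By \eqref{e:DB} and irreducibility, the
expression
\[
  \frac12\sum_{x\neq y}\min\{Q_{xy}(\sigma),Q_{yx}(\sigma)\}(\psi_x-\psi_y)^2
\]
is positive for $\sigma\in\cP(\cX)$ and unit vectors $\psi\in T$. By compactness it is
at least some $c>0$ there. Since $\Lambda(a,b)\geq\min\{a,b\}$, it follows that
$\cA(\sigma,\psi)\geq c\,(\min_x\sigma_x)|\psi|^2$ on $T$. So for
$\sigma\in\cP^*(\cX)$ the symmetric map $\cK[\sigma]\colon T\to T$ is invertible, and
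\begin{equation}\label{e:inverse}
  \cA(\sigma,\cK[\sigma]^{-1}v)=\ip{v,\cK[\sigma]^{-1}v}
  \leq\frac{|v|^2}{c\min_x\sigma_x}\;,\qquad v\in T\;.
\end{equation}

We may assume $\delta:=|\mu-\nu|>0$; note that $\delta\leq\sqrt2$. Let $u$ be the
uniform measure and set
\[
  \ell_t=\mu+(3t^2-2t^3)(\nu-\mu)\;,\qquad b_t=\delta t^2(1-t)^2\;,\qquad
  \gamma_t=(1-b_t)\ell_t+b_tu\;.
\]
Then $\gamma$ joins $\mu$ to $\nu$ in $\cP(\cX)$. Since $|u-\ell_t|\leq1$, we have
\[
  |\dot\gamma_t|\leq|\dot\ell_t|+|\dot b_t|\leq8\delta t(1-t)\;,\qquad
  \min_x\gamma_t(x)\geq\frac\delta d\,t^2(1-t)^2\;.
\]
For $0<t<1$ put $\psi_t=\cK[\gamma_t]^{-1}\dot\gamma_t$. Then
$(\gamma,\psi)\in\CE(\mu,\nu)$, and \eqref{e:inverse} gives
$\cA(\gamma_t,\psi_t)\leq64d\delta/c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:geod}]
Time reversal shows that $\cW$ is symmetric. Stretching time by a factor $\tau$
divides the action by $\tau$. Hence two consecutive curves with actions at most $a^2$
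and $b^2$, where $a,b>0$, can be run for times $a/(a+b)$ and $b/(a+b)$ to form a curve
with action at most $(a+b)^2$. This proves the triangle inequality. By \eqref{e:near},
whose proof did not use positivity of $\mu$, and by Lemma~\ref{lem:holder},
\[
  C^{-1}|\mu-\nu|\leq\cW(\mu,\nu)\leq\sqrt{C'|\mu-\nu|}\;.
\]
So $\cW$ is a metric inducing the Euclidean topology, and $(\cP(\cX),\cW)$ is compact.

Fix $\mu,\nu$ and put $w=\cW(\mu,\nu)$. Cutting any $(\gamma,\psi)\in\CE(\mu,\nu)$ at
$t=1/2$ and stretching both halves, we find
\[
  \cW(\mu,\gamma_{1/2})^2+\cW(\gamma_{1/2},\nu)^2
  \leq\frac12\int_0^1\cA(\gamma_t,\psi_t)\dd t\;.
\]
By compactness there is a point $\sigma$ for which $p=\cW(\mu,\sigma)$ and
$q=\cW(\sigma,\nu)$ satisfy $p^2+q^2\leq w^2/2$. As $p+q\geq w$, this forces
$p=q=w/2$. Thus any two points have a midpoint.

Inserting midpoints repeatedly gives points $\sigma_t$, indexed by the dyadic
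$t\in[0,1]$, with $\sigma_0=\mu$, $\sigma_1=\nu$ and
$\cW(\sigma_s,\sigma_t)\leq|t-s|w$. By completeness this map extends to $[0,1]$ with
the same bound. Equality holds for all $s,t$, since otherwise the triangle inequality
would give $\cW(\mu,\nu)<w$.
\end{proof}

\begin{remark}[Integrable potentials]\label{rem:L1}
In recalling the definition of $\cW$, the paper \cite{EFS20} asks that $\psi$ be
integrable in time. Under its hypotheses, our proof covers this convention too. Only
Lemma~\ref{lem:holder} is affected, and its proof stands for $\mu,\nu\in\cP^*(\cX)$,
because $\psi$ is then bounded. By the triangle inequality, it suffices to approximate
each boundary point $\mu$ by positive measures, both in $|\cdot|$ and in $\cW$.

Take the solution $\mu_t$ of \eqref{e:master} starting at $\mu$, and let
$M=\max_{\sigma,x}|Q_{xx}(\sigma)|$. For small $t$, the vector $m_t=e^{Mt}\mu_t$
satisfies $\dot m_t(y)\geq\frac12\sum_{x\neq y}m_t(x)Q_{xy}(\mu)$. Integrating
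successively along paths that start in the support of $\mu$ gives
$\min_y\mu_t(y)\geq c't^d$ for some $c'>0$. So $\psi_t=-D\cF(\mu_t)$ is $O(|\log t|)$,
and is square integrable near $0$. By \eqref{e:GF} and \eqref{e:C},
$\cW(\mu,\mu_t)^2\leq C^2t\int_0^t|\psi_s|^2\dd s\to0$, as required.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGS08}
L.~Ambrosio, N.~Gigli and G.~Savar\'e.
\emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}.
Second edition, Birkh\"auser, Basel, 2008.

\bibitem{BBI01}
D.~Burago, Y.~Burago and S.~Ivanov.
\emph{A Course in Metric Geometry}.
American Mathematical Society, Providence, 2001.

\bibitem{CMV03}
J.~A. Carrillo, R.~J. McCann and C.~Villani.
Kinetic equilibration rates for granular media and related equations: entropy
dissipation and mass transportation estimates.
\emph{Rev. Mat. Iberoamericana}, 19:971--1018, 2003.

\bibitem{CHLZ12}
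S.-N. Chow, W.~Huang, Y.~Li and H.~Zhou.
Fokker--Planck equations for a free energy functional or Markov process on a graph.
\emph{Arch. Ration. Mech. Anal.}, 203:969--1008, 2012.

\bibitem{DS08}
S.~Daneri and G.~Savar\'e.
Eulerian calculus for the displacement convexity in the Wasserstein distance.
\emph{SIAM J. Math. Anal.}, 40:1104--1122, 2008.

\bibitem{EFLS16}
M.~Erbar, M.~Fathi, V.~Laschos and A.~Schlichting.
Gradient flow structure for McKean--Vlasov equations on discrete spaces.
\emph{Discrete Contin. Dyn. Syst.}, 36:6799--6833, 2016. arXiv:1601.08098.

\bibitem{EFS20}
M.~Erbar, M.~Fathi and A.~Schlichting.
Entropic curvature and convergence to equilibrium for mean-field dynamics on discrete
spaces.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 17:445--471, 2020.
Numbering refers to arXiv:1908.03397v1.

\bibitem{EM12}
M.~Erbar and J.~Maas.
Ricci curvature of finite Markov chains via convexity of the entropy.
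\emph{Arch. Ration. Mech. Anal.}, 206:997--1038, 2012.

\bibitem{EM14}
M.~Erbar and J.~Maas.
Gradient flow structures for discrete porous medium equations.
\emph{Discrete Contin. Dyn. Syst.}, 34:1355--1374, 2014. arXiv:1212.1129.

\bibitem{GM13}
N.~Gigli and J.~Maas.
Gromov--Hausdorff convergence of discrete transportation metrics.
\emph{SIAM J. Math. Anal.}, 45:879--899, 2013.

\bibitem{Maa11}
J.~Maas.
Gradient flows of the entropy for finite Markov chains.
\emph{J. Funct. Anal.}, 261:2250--2292, 2011.

\bibitem{Mie13}
A.~Mielke.
Geodesic convexity of the relative entropy in reversible Markov chains.
\emph{Calc. Var. Partial Differential Equations}, 48:1--31, 2013.

\bibitem{OV00}
F.~Otto and C.~Villani.
Generalization of an inequality by Talagrand and links with the logarithmic Sobolev
inequality.
\emph{J. Funct. Anal.}, 173:361--400, 2000.

\end{thebibliography}
\end{document}
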